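\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Classification of fusion categories with fusion rules related to $PSL(2,q)$ and $Sz(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
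We show that a fusion category with the fusion rules of $\Rep(G)$, for $G$ one of the finite simple groups $PSL(2,q)$ or $Sz(q)$, is equivalent to $\Rep(G)$. No braiding is assumed. The fusion rules of $PSL(2,q)$ make sense for every integer $q\geq 2$, and we show that they have a categorification only when $q$ is a prime power. This solves a problem of Liu, Palcoux and Ren. As an application we classify the categories with the fusion rules of $SL(2,q)$, and of the finite forms $\Omega^{\pm}(4,q)$ of $SO(4)$, for $q\geq 4$.
\end{abstract}

\section{Introduction}

This note concerns the problem of recognising the representation category of a semisimple group $G$ from its fusion rules. For a complex group one expects that a category with the fusion rules of $\Rep(G)$, or of a truncation, comes from a quantum group. Results of this kind are known for $SU(2)$ \cite{FK} and $SU(N)$ \cite{KW}, for pivotal categories of type $SO(4)$ \cite{CEM}, and for ribbon categories of orthogonal and symplectic type \cite{TW,Cop} and of type $G_2$ \cite{MW}.

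Truncation is not the only way to get a finite fusion ring from $G$. One can also take the character ring of the finite group $G(\mathbb{F}_q)$. Here little is known, even in type $A_1$. The case $PSL(2,4)\cong PSL(2,5)$ is settled in \cite[Section 9]{ENO11}, but to our knowledge no infinite family of simple groups of Lie type has been treated.

The proofs in the complex case start from a small generating object $X$, and describe the algebras $\End(X^{\otimes n})$ by generators and relations. Over $\mathbb{F}_q$ there is no small object to start from. Every non-trivial irreducible representation of $PSL(2,q)$ has dimension at least $(q-1)/2$, and the number of summands in its square grows with $q$.

Moreover, the fusion rules do not obviously remember the field. Liu, Palcoux and Ren \cite{LPR1} showed that the generic character table of $PSL(2,q)$ defines a fusion ring $K_q$ for every integer $q\geq 2$. When $q$ is not a prime power, a categorification of $K_q$ would be an integral fusion category which is not weakly group-theoretical. Whether such categories exist is a well-known question of Etingof, Nikshych and Ostrik \cite{ENO11}, and the rings $K_q$ were put forward as candidates. Braided categorifications of these rings were ruled out in \cite{LPR1}, and the case $q=6$ was ruled out in \cite{LPR2}.

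Our main theorem settles both existence and uniqueness for all $q\geq 4$. The uniqueness argument also applies to the Suzuki groups.

\begin{thm}\label{thm:main}
Let $\Cc$ be a fusion category over $\mathbb{C}$.
\begin{enumerate}
\item If $K(\Cc)\cong K_q$ for an integer $q\geq 4$, then $q$ is a prime power, and $\Cc$ is monoidally equivalent to $\Rep(PSL(2,q))$.
\item If $K(\Cc)\cong K(\Rep(Sz(q)))$ with $q=2^{2k+1}\geq 8$, then $\Cc$ is monoidally equivalent to $\Rep(Sz(q))$.
\end{enumerate}
\end{thm}

From this we obtain finite field versions of the results of \cite{FK} and \cite{CEM}. The category $\Rep(G)$ is graded by the character group $A$ of the centre of $G$. For $\omega\in H^3(A,\mathbb{C}^\times)$ we write $\Rep(G)^\omega$ for the category whose associator has been multiplied by $\omega$.

\begin{thm}\label{thm:so4}
Let $q_1,\dots,q_n\geq 4$ be prime powers, and let $G$ be a quotient of $SL(2,q_1)\times\cdots\times SL(2,q_n)$ by a central subgroup. Then every fusion category with the fusion rules of $\Rep(G)$ is monoidally equivalent to $\Rep(G)^\omega$ for some $\omega$.
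\end{thm}

This covers $SL(2,q)$, as well as the groups $\Omega^+(4,q)=(SL(2,q)\times SL(2,q))/\langle(-1,-1)\rangle$ and $\Omega^-(4,q)=PSL(2,q^2)$. In these three cases $|A|\leq 2$. Hence there are at most two categories, and each admits a braiding.

\begin{remark}
The equivalences above may permute the simple objects by an automorphism of the fusion ring. Uniqueness fails for the solvable groups $PSL(2,2)$ and $PSL(2,3)$ \cite{Sie}. Our method needs the centraliser of every non-trivial unipotent element to be unipotent. It therefore does not reach the other two families of rank one, $PSU(3,q)$ and ${}^2G_2(q)$, nor the families of higher rank.
\end{remark}

The paper is organised in the following way.

In Section~\ref{sec:prelim} we describe the fusion rings, and list the facts we need about the Drinfeld centre $\Zz(\Cc)$.

In Section~\ref{sec:centre} we sort the simple objects of $\Zz(\Cc)$ by the arithmetic of their dimensions. We single out a set of \emph{mixed} objects, and attach positive weights to them whose sum is known. This positivity forces all mixed objects to have trivial twist.

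In Section~\ref{sec:exist} we show that $q$ is a prime power, by playing a congruence for Frobenius--Schur indicators against a bound coming from the weights. The congruence is the one behind the Cauchy theorems of \cite{KSZ,NS}.

In Section~\ref{sec:monoidal} we prove uniqueness. We use virtual characters supported on a single torus, as in the theory of exceptional characters \cite{BSW,Suz}, to produce so many mixed objects that almost no weight is left over. This gives a small object of $\Zz(\Cc)$, which turns out to generate a symmetric copy of $\Cc$.

Finally, in Section~\ref{sec:ext} we deduce Theorem~\ref{thm:so4} using graded extension theory.

\section{Preliminaries}\label{sec:prelim}

All categories are over $\mathbb{C}$, and isomorphisms of fusion rings preserve the bases of simple objects. Our general reference is \cite{EGNO}.

\subsection{The fusion rules}

Let $\Cc$ be a fusion category with commutative Grothendieck ring. We call a ring homomorphism $c:K(\Cc)\to\mathbb{C}$ a \emph{class}, and write $x(c)$ for its value on $x$. These values are algebraic integers. The Frobenius--Perron dimension is a class, which we denote by $e$. The \emph{formal codegree} of $c$ is $f_c=\sum_V|V(c)|^2$, where $V$ runs over the simple objects. We put $N=f_e$. Let $\langle\ ,\ \rangle$ be the form for which the simple objects are orthonormal. We have the orthogonality relations
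\begin{equation}\label{eq:orth}
\sum_V V(c)\overline{V(c')}=\begin{cases}f_c&\text{if }c=c',\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\langle x,y\rangle=\sum_c\frac{x(c)\overline{y(c)}}{f_c}.
\end{equation}
For $\Rep(G)$ the classes are the conjugacy classes, and $f_c$ is the order of the centraliser. The table of values $V(c)$ determines the fusion ring.

\begin{defn}[\cite{LPR1}]
Let $q\geq 4$ be an integer and put $\kappa=\gcd(2,q-1)$. For $\epsilon=\pm1$ let $T_\epsilon$ be a cyclic group of order $m_\epsilon=(q-\epsilon)/\kappa$. The fusion ring $K_q$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & e & u_i\ \ (1\leq i\leq\kappa) & 1\neq t\in T_\epsilon & 1\neq t\in T_{-\epsilon}\\ \hline
\one & 1&1&1&1\\
\St & q&0&\epsilon&-\epsilon\\
X^\epsilon_\alpha & q+\epsilon&\epsilon&\epsilon(\alpha(t)+\alpha(t)^{-1})&0\\
W_1,W_2 & \frac12(q+\epsilon)&\frac12(\epsilon\pm\sqrt{\epsilon q})&\epsilon\,\alpha_0(t)&0
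\end{array}
\]
Here $\alpha$ runs over the characters of $T_\epsilon$ with $\alpha^2\neq1$, and both $\alpha$ and $t$ are taken up to inversion. The last row is present only when $q$ is odd. In that row $\epsilon$ is the sign for which $m_\epsilon$ is even, $\alpha_0$ is the character of order two, and the sign in $W_j(u_i)$ is $+$ exactly when $i=j$.
\end{defn}

The formal codegrees of $K_q$ are $N=q(q^2-1)/\kappa$, $f_{u_i}=q$, and $f_t=m_\epsilon$ for $t\in T_\epsilon$, except that $f_t=2m_\epsilon$ when $t$ has order two. If $q$ is a prime power then $K_q=K(\Rep(PSL(2,q)))$.

For the Suzuki groups let $q=2^{2k+1}\geq8$ and $r=\sqrt{2q}$. There are three cyclic tori $T_1,T_2,T_3$. Their orders
\[ m_1=q-1,\qquad m_2=q+r+1,\qquad m_3=q-r+1 \]
are odd and pairwise coprime, and $m_2m_3=q^2+1$. The character table is as follows \cite{Suz}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
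 & e & u_1 & v,\ v^{-1} & 1\neq t\in T_1 & 1\neq t\in T_2 & 1\neq t\in T_3\\ \hline
\one&1&1&1&1&1&1\\
\St&q^2&0&0&1&-1&-1\\
X^1_\alpha&m_2m_3&1&1&\tilde\alpha(t)&0&0\\
X^2_\alpha&m_1m_3&r-1&-1&0&-\tilde\alpha(t)&0\\
X^3_\alpha&m_1m_2&-r-1&-1&0&0&-\tilde\alpha(t)\\
W_1,W_2&\frac r2m_1&-\frac r2&\pm\frac r2\sqrt{-1}&0&1&-1
\end{array}
\]
In the row $X^j_\alpha$, the label $\alpha$ is a non-trivial character of $T_j$. Both $\alpha$ and $t$ are taken up to the action of the normaliser of $T_j$, whose non-trivial orbits have size two for $j=1$ and size four for $j=2,3$. We write $\tilde\alpha$ for the sum of the orbit of $\alpha$. The formal codegrees are $N=q^2m_1m_2m_3$, $f_{u_1}=q^2$, $f_{v^{\pm1}}=2q$, and $f_t=m_j$ for $t\in T_j$.

In both tables we call the objects $X^j_\alpha$ \emph{generic}. We divide the simple objects other than $\one$ and $\St$ into two \emph{series}. For $K_q$, the series $\epsilon$ consists of the $X^\epsilon_\alpha$, together with $W_1,W_2$ if $m_\epsilon$ is even. For $Sz(q)$, the series $+$ consists of the $X^1_\alpha$, and the series $-$ consists of the $X^2_\alpha$, the $X^3_\alpha$, and $W_1,W_2$.

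\subsection{The Drinfeld centre}

Suppose that $\Cc$ is integral and that $K(\Cc)$ is commutative. Then $\Cc$ has a spherical structure whose dimensions are the Frobenius--Perron dimensions \cite[Section 9.6]{EGNO}. The centre $\Zz(\Cc)$ is an integral modular category of dimension $N^2$. For a simple object $Z$ of $\Zz(\Cc)$ we write $d_Z$ for its dimension and $\theta_Z$ for its twist, which is a root of unity. Let $s=S/N$ be the normalised $S$-matrix, and let $F:\Zz(\Cc)\to\Cc$ be the forgetful functor. We abbreviate $F(Z)(c)$ to $Z(c)$.

We will use the following known facts.

\begin{enumerate}
\item[(Z1)] The matrix $s$ is symmetric and unitary, with entries in a cyclotomic field. The number $N_Z:=N/d_Z$ is an integer, and $N_Z\,s_{Z,Z'}$ is an algebraic integer. By the modular relation, $\sum_U\theta_U s_{Z,U}s_{U,Z'}$ has the same absolute value as $s_{Z,Z'}$. See \cite[Sections 8.14--8.16]{EGNO}.

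\item[(Z2)] There is a bijection $c\mapsto Z_c$ from the classes to the simple objects of $\Zz(\Cc)$ whose image under $F$ contains $\one$. We have $Z_e=\one$, and
\[ \langle F(Z_c),\one\rangle=1,\qquad N_{Z_c}=f_c,\qquad \theta_{Z_c}=1,\qquad s_{Z,Z_c}=\frac{Z(c)}{f_c}. \]
See \cite[Section 2, in particular Theorem 2.13]{Ost}.

\item[(Z3)] The Frobenius--Schur indicator $\nu_n(V)$ of a simple object $V$ of $\Cc$ is the trace of an operator on $\Hom(\one,V^{\otimes n})$ whose $n$-th power is the identity. Extending $\nu_n$ linearly to $K(\Cc)$, we have
\[ \nu_n(x)=\frac1N\sum_Z\theta_Z^n\,d_Z\,\langle F(Z),x\rangle. \]
See \cite[Theorem 4.1]{NS}.
\end{enumerate}

\section{Calculations in the Centre}\label{sec:centre}

The results of this section only use the following feature of our fusion rings.

\begin{defn}
Let $\Cc$ be integral with $K(\Cc)$ commutative. A \emph{coprime partition} for $\Cc$ consists of a factorisation $N=\prod_{j\in J}M_j$ into at least two pairwise coprime integers $M_j>1$, and a partition of the classes other than $e$ into sets $\Pi_j$, such that $f_c$ divides $M_j$ for all $c\in\Pi_j$.
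\end{defn}

For $K_q$ we take $\Pi_0=\{u_i\}$ and $M_0=q$. We let $\Pi_\epsilon$ consist of the classes from $T_\epsilon$, with $M_\epsilon=m_\epsilon$ if $m_\epsilon$ is odd and $M_\epsilon=2m_\epsilon$ otherwise. For $Sz(q)$ we take $\Pi_0=\{u_1,v,v^{-1}\}$ and $M_0=q^2$, and we let $\Pi_j$ consist of the classes from $T_j$, with $M_j=m_j$.

Fix a coprime partition. For $x\in K(\Cc)$ define
\[ \delta(x)=\frac{x(e)}{N},\qquad y_j(x)=\sum_{c\in\Pi_j}\frac{x(c)}{f_c},\qquad w_j(x)=y_j(x)\big(y_j(x)+\delta(x)\big). \]
We call $w_j(x)$ the \emph{weight} of $x$ at $j$. From \eqref{eq:orth} we have
\begin{equation}\label{eq:sum}
\delta(x)+\sum_{j\in J}y_j(x)=\langle x,\one\rangle .
\end{equation}
We apply these functions to objects of $\Zz(\Cc)$ through $F$. For simple $Z$ this gives
\[ \delta(Z)=\frac1{N_Z}=s_{Z,\one}\qquad\text{and}\qquad y_j(Z)=\sum_{c\in\Pi_j}s_{Z,Z_c}. \]

\begin{defn}
Let $Z$ be a simple object of $\Zz(\Cc)$, and put $N_{Z,j}=\gcd(N_Z,M_j)$. We say that $Z$ is \emph{$j$-singular} if $N_{Z,j}>1$, and that $Z$ is \emph{mixed} if it is $j$-singular for at least two values of $j$. We write $\Yy$ for the set of mixed objects, and $\Xx_j$ for the set of objects which are singular for $j$ only.
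\end{defn}

As $\sum_Z\delta(Z)^2=1$, we have $N_Z>1$ for all $Z$. Hence $\Yy$ and the $\Xx_j$ partition the simple objects. By (Z2) we have $Z_c\in\Xx_j$ for $c\in\Pi_j$. In particular, \emph{the unit is the only mixed object whose image under $F$ contains $\one$.}

The first part of the next lemma is Burnside's vanishing argument, which was brought to modular categories in \cite[Section 7]{ENO11}.

\begin{lem}\label{lem:burnside}
Let $Z,Z'$ be simple objects of $\Zz(\Cc)$.
\begin{enumerate}[(a)]
\item If $N_Z$ and $N_{Z'}$ are coprime then $s_{Z,Z'}=0$. In particular, if $Z$ is not $j$-singular then $Z(c)=0$ for all $c\in\Pi_j$, and $y_j(Z)=w_j(Z)=0$.
\item For all $x\in K(\Cc)$ we have $M_jy_j(x)\in\mathbb{Z}$. The denominator of $y_j(Z)$ in lowest terms is $N_{Z,j}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Both $N_Zs_{Z,Z'}$ and $N_{Z'}s_{Z,Z'}$ are algebraic integers, and hence so is $s_{Z,Z'}$. Note that $Z'\neq\one$, as $N_Z$ divides $N_\one=N$. Since $s$ has cyclotomic entries, all of its Galois conjugates are unitary. Their $(Z,\one)$ entry is non-zero, so every conjugate of $s_{Z,Z'}$ has absolute value less than one. Thus $s_{Z,Z'}=0$. For the second claim take $Z'=Z_c$.

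(b) The Galois group permutes the classes and preserves the integers $f_c>1$, so it preserves each $\Pi_j$. Hence the algebraic integer $M_jy_j(x)$ is rational. By \eqref{eq:sum} we have $\sum_jy_j(Z)\equiv-1/N_Z$ modulo $\mathbb{Z}$. As the $M_j$ are pairwise coprime, the claim about denominators follows.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:weights}
Let $j\in J$.
\begin{enumerate}[(a)]
\item If $Y$ is mixed and $j$-singular, then
\[ |y_j(Y)|\geq\frac{N_Y}{N_{Y,j}}\,\delta(Y)\geq2\delta(Y),\qquad |y_j(Y)+\delta(Y)|\geq\frac{N_{Y,j}}{N_Y},\qquad w_j(Y)\geq\delta(Y)>0. \]
\item With $V$ running over the simple objects of $\Cc$, we have
\[ \sum_{Y\in\Yy}w_j(Y)=y_j(\one)=\sum_Vw_j(V). \]
\item Every mixed object has trivial twist.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{lem:burnside}(b) we have $|y_j(Y)|\geq1/N_{Y,j}$. Also $N_Y/N_{Y,j}\geq2$, as $Y$ is mixed. This gives the first claim, and shows that $y_j(Y)+\delta(Y)$ is non-zero with the same sign as $y_j(Y)$. By \eqref{eq:sum} the number $y_j(Y)+\delta(Y)$ differs from $-\sum_{k\neq j}y_k(Y)$ by an integer, so its denominator divides $N_Y/N_{Y,j}$. This gives the second claim. The third is the product of the first two.

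(b) Let $k\neq j$, and take $c\in\Pi_j$ and $c'\in\Pi_k$. The columns of $s$ labelled by $Z_c$ and $Z_{c'}$ are orthogonal. Further, $s_{Z_c,Z_{c'}}=0$ by Lemma~\ref{lem:burnside}(a), so (Z1) gives $\sum_Z\theta_Zs_{Z,Z_c}s_{Z,Z_{c'}}=0$. Summing over $c$ and $c'$, and using that $y_k$ is real, we find
\[ \sum_Zy_j(Z)y_k(Z)=0\qquad\text{and}\qquad\sum_Z\theta_Z\,y_j(Z)y_k(Z)=0. \]
Only mixed objects contribute to these sums. We now sum over $k\neq j$ and apply \eqref{eq:sum}. As $\langle F(Y),\one\rangle=0$ for every mixed $Y\neq\one$, we obtain
\begin{equation}\label{eq:budget}
\sum_{Y\in\Yy}w_j(Y)=y_j(\one)=\sum_{Y\in\Yy}\theta_Yw_j(Y).
\end{equation}
The relations \eqref{eq:orth} give $\sum_Vy_j(V)y_k(V)=0$, and the same summation over $k$ shows that $\sum_Vw_j(V)=y_j(\one)$.

(c) The weights in \eqref{eq:budget} are non-negative and the twists have absolute value one. So $\theta_Y=1$ whenever $w_j(Y)>0$. By (a), this applies to each mixed object for some $j$.
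\end{proof}

\section{Non-existence}\label{sec:exist}

In this section we show that $K_q$ has no categorification unless $q$ is a prime power. The argument only involves the formal codegrees.

\begin{thm}\label{thm:primepower}
Suppose $\Cc$ has a coprime partition in which $\Pi_0$ consists of $\kappa$ classes, each of formal codegree $M_0=q$. Suppose that $\kappa=1$, or that $\kappa=2$ and $q$ is odd. Then $q$ is a prime power.
\end{thm}

We prove this by studying the indicators of
\[ \phi=\sum_Vq\,y_0(V)\,V\in K(\Cc). \]
By \eqref{eq:orth} we have $\phi(c)=q$ for $c\in\Pi_0$, and $\phi(c)=0$ otherwise. Hence $\phi^n=q^{n-1}\phi$. We also have $\langle x,\phi\rangle=q\,y_0(x)$ for all $x$, and so $\nu_1(\phi)=\langle\one,\phi\rangle=\kappa$.

\begin{lem}\label{lem:cong}
Let $\ell$ be a prime dividing $q$, let $n>1$ be a power of $\ell$, and let $\zeta$ be a primitive $n$-th root of unity. Then $\nu_n(\phi)\in(1-\zeta)\mathbb{Z}[\zeta]$. In particular, if $\nu_n(\phi)$ is rational then it is an integer divisible by $\ell$.
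\end{lem}
\begin{proof}
By (Z3), $\nu_n(V)$ is a sum of $\langle V^n,\one\rangle$ powers of $\zeta$. So it is congruent to $\langle V^n,\one\rangle$ modulo $1-\zeta$. As $K(\Cc)$ is commutative, we have $(\sum a_VV)^n\equiv\sum a_VV^n$ modulo $\ell$ for any integers $a_V$. Since $1-\zeta$ divides $\ell$, we get
\[ \nu_n(\phi)\equiv\langle\phi^n,\one\rangle=q^{n-1}\kappa\equiv0\pmod{1-\zeta}. \qedhere\]
\end{proof}

\begin{lem}\label{lem:formula}
For all $n\geq 1$ we have
\begin{equation}\label{eq:nu}
\nu_n(\phi)=q\sum_{Z\in\Xx_0}\delta(Z)^2(1-\theta_Z^n).
\end{equation}
If $q$ is not a prime power and $\ell$ is its largest prime factor, then $|\nu_n(\phi)|<\ell$.
\end{lem}
\begin{proof}
As $s$ is unitary we have
\begin{equation}\label{eq:unit}
\sum_Z\delta(Z)y_0(Z)=0.
\end{equation}
So (Z3) can be written as $\nu_n(\phi)=q\sum_Z(\theta_Z^n-1)\delta(Z)y_0(Z)$. The mixed objects and the objects $Z_c$ have trivial twist, and $y_0$ vanishes on $\Xx_j$ for $j\neq0$. For $Z\in\Xx_0$, Equation \eqref{eq:sum} reads $y_0(Z)=\langle F(Z),\one\rangle-\delta(Z)$. This proves \eqref{eq:nu}.

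Put $g=\sum_{Z\in\Xx_0}\delta(Z)^2$. The objects $Z_c$ with $c\in\Pi_0$ lie in $\Xx_0$ and have trivial twist, so $|\nu_n(\phi)|<2qg$. Substituting the above formula for $y_0$ on $\Xx_0$ into \eqref{eq:unit} gives
\[ g=\frac\kappa q+\sum_{Y\in\Yy}\delta(Y)y_0(Y). \]
We bound the last sum using Proposition~\ref{prop:weights}, which gives $\sum_{Y\in\Yy}w_0(Y)=\kappa/q$.

Suppose $\kappa=1$. For a $0$-singular mixed $Y$, the inequality $|y_0(Y)|\geq2\delta(Y)$ implies that $\delta(Y)y_0(Y)\leq w_0(Y)/3$. Thus $2qg\leq8/3<3\leq\ell$.

Suppose $\kappa=2$. Then $q$ is odd and not a prime power, so $q\geq15$ and $\ell\geq5$. Let $Y$ be mixed and $0$-singular. If $N_Y/N_{Y,0}=2$, then $|y_0(Y)+\delta(Y)|\geq1/2$, and hence $|y_0(Y)|\geq1/3$. This gives $w_0(Y)\geq1/6>2/q$, which is impossible. Therefore $|y_0(Y)|\geq3\delta(Y)$, and so $\delta(Y)y_0(Y)\leq w_0(Y)/4$. Thus $2qg\leq5\leq\ell$.
\end{proof}

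\begin{proof}[Proof of Theorem~\ref{thm:primepower}]
Suppose $q$ is not a prime power. Let $\ell$ be its largest prime factor, and let $p$ be another prime factor.

Choose a power $n>1$ of $\ell$ so large that every $\theta_Z^n$ has order prime to $\ell$. By \eqref{eq:nu}, $\nu_n(\phi)$ lies in a cyclotomic field of conductor prime to $\ell$. It also lies in the $n$-th cyclotomic field, so it is rational. By Lemmas~\ref{lem:cong} and~\ref{lem:formula} it is a multiple of $\ell$ of absolute value less than $\ell$, and hence is zero. Taking real parts in \eqref{eq:nu}, we see that $\theta_Z^n=1$ for all $Z\in\Xx_0$.

As $p\neq\ell$, there is now a Galois automorphism which raises each of these twists to its $p$-th power. By \eqref{eq:nu} it sends $\nu_1(\phi)=\kappa$ to $\nu_p(\phi)$. So $\nu_p(\phi)=\kappa$, and Lemma~\ref{lem:cong} shows that $p$ divides $\kappa$. But $\kappa$ is prime to $q$, a contradiction.
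\end{proof}

\begin{remark}
Theorem~\ref{thm:primepower} also applies to the near-group fusion ring of an abelian group of order $q-1$ with multiplicity $q-2$. In that case it recovers the prime power condition of Siehler \cite{Sie}.
\end{remark}

\section{Monoidal Classification}\label{sec:monoidal}

By Theorem~\ref{thm:primepower} we may now assume that $q$ is a power of a prime $p$, and that $K(\Cc)\cong K(\Rep(G))$ for $G=PSL(2,q)$ or $G=Sz(q)$. We will write $w$ for $w_0$.

We call an object of $\Cc$ \emph{pure} if its simple summands all belong to one and the same series. We call a simple object $Y$ of $\Zz(\Cc)$ pure if $F(Y)$ is pure.

\subsection{Mixed objects of dimension prime to $p$}

\begin{lem}\label{lem:pure}
Let $Y\neq\one$ be a mixed object with $p\nmid d_Y$. Then $Y$ is pure. If $G=Sz(q)$, then in addition $F(Y)$ contains neither $W_1$ nor $W_2$.
\end{lem}
\begin{proof}
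As $d_Y$ divides $N$ and is prime to $p$, the number $D=N/(M_0d_Y)$ is an integer. We have $D>1$ because $Y$ is mixed. Recall that $F(Y)$ does not contain $\one$. Let $\sigma$ be the multiplicity of $\St$ in $F(Y)$. All summands below are counted with multiplicity.

First let $G=PSL(2,q)$. Suppose $F(Y)$ has $a_\epsilon$ generic summands and $b_\epsilon$ summands $W_i$ from the series $\epsilon$. Put $A_\epsilon=\sigma+2a_\epsilon+b_\epsilon$. Then $2d_Y=(q+1)A_++(q-1)A_-$, which we can rewrite as
\[ \frac{DA_+}{m_+}+\frac{DA_-}{m_-}=2. \]
Since $m_+$ and $m_-$ are coprime, both terms are non-negative integers. If both equal $1$, then $D$ divides $m_+$ and $m_-$, contradicting $D>1$. So one of $A_+,A_-$ is zero, and $Y$ is pure.

Now let $G=Sz(q)$. Suppose $F(Y)$ has $a_j$ summands of the form $X^j_\alpha$, and $b$ summands $W_i$. Put
\[ A_1=\sigma+2a_1,\qquad A_2=\sigma+4a_2-b,\qquad A_3=\sigma+4a_3+b. \]
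From the table, $4d_Y=2A_1m_2m_3+A_2m_1m_3+A_3m_1m_2$. So the numbers $x_j=DA_j/m_j$ satisfy
\[ 2x_1+x_2+x_3=4. \]
They are integers, as the $m_j$ are odd and pairwise coprime. We have $x_1,x_3\geq0$. Since $A_2+A_3\geq0$ and $m_2>m_3$, we also have $x_2+x_3\geq0$, with equality only if $x_2=x_3=0$. This leaves three possibilities for $x_1$.

If $x_1=2$ then $A_2=A_3=0$, and all summands of $F(Y)$ are of the form $X^1_\alpha$. If $x_1=1$ then $D$ divides $m_1$, and hence divides $x_2$ and $x_3$. So the odd number $D>1$ divides $2$, which is impossible.

If $x_1=0$ then $\sigma=a_1=0$, so $Y$ is pure, and it remains to show that $b=0$. Put
\[ h=y_2(\one)=\frac{m_2-1}{4m_2}\geq\frac3{13}. \]
We have $y_2(W_i)=h$, $y_2(X^2_\alpha)=1/m_2$ and $y_2(X^3_\alpha)=0$, so $y_2(Y)\geq bh$. If $b\geq2$ then $w_2(\one)+w_2(Y)>5h^2>h$, contradicting Proposition~\ref{prop:weights}. Suppose then that $b=1$. As $m_1$ divides $d_Y$, the number $D$ divides $q^2+1$, and so is prime to $6$. If $a_2>0$ then $x_2,x_3\in\{1,2,3\}$. Hence $D$ divides both $m_2$ and $m_3$, which is impossible. If $a_2=0$ then $A_2=-1$, so $m_2$ divides $D$, and $d_Y\leq m_1m_3$. But $d_Y$ is odd and $W_i$ has even dimension, so $a_3\geq1$ and $d_Y>m_1m_2$. This is again impossible.
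\end{proof}

\begin{lem}\label{lem:cover}
Every generic object $V$ is a summand of $F(Y)$ for some pure mixed object $Y$.
\end{lem}
\begin{proof}
For $PSL(2,q)$ and $V=X^\epsilon_\alpha$, put $\psi=\one+\epsilon\,\St-\epsilon V$. For $Sz(q)$ and $V=X^j_\alpha$, put
\[ \psi=\begin{cases}
\one+\St-V&\text{if }j=1,\\
\one-\St+W_1+W_2+V&\text{if }j=2,\\
\one-\St-W_1-W_2+V&\text{if }j=3.
\end{cases} \]
The tables show that $\psi$ vanishes outside a single set $\Pi_k$, and that $k\neq0$. By (Z2) and the unitarity of $s$,
\[ \sum_ZZ(u_1)\,\langle\psi,F(Z)\rangle=f_{u_1}\sum_{c\in\Pi_k}\psi(c)\sum_Zs_{Z,Z_{u_1}}\overline{s_{Z,Z_c}}=0. \]
By Lemma~\ref{lem:burnside}(a) only mixed objects contribute to the left hand side. The unit contributes $1$.

As $f_{u_1}=M_0$, facts (Z1) and (Z2) show that $(N/M_0)Z(u_1)/d_Z$ is an algebraic integer. The integer $N/M_0$ is prime to $p$. So if $p$ divides $d_Z$, then $Z(u_1)/p$ is an algebraic integer. Since $1/p$ is not an algebraic integer, there must be a mixed object $Y\neq\one$ with $p\nmid d_Y$ and $\langle\psi,F(Y)\rangle\neq0$. By Lemma~\ref{lem:pure} this $Y$ is pure, and $V$ is the only term of $\psi$ which can occur in $F(Y)$.
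\end{proof}

\subsection{Counting weights}

On each series, $y_0$ is a constant multiple of the dimension. Hence the weight of a pure object $x$ of dimension $d$ is a constant multiple of $d^2$. From the tables we compute:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|ccc}
 & y_0(x) & y_0(x)+\delta(x) & N\,w(x)\\ \hline
PSL(2,q),\text{ series }\epsilon & \dfrac{\epsilon\kappa d}{q(q+\epsilon)} & \dfrac{\epsilon\kappa d}{q^2-1} & \dfrac{\kappa d^2}{q+\epsilon}\\
Sz(q),\text{ series }+ & \dfrac{(q+1)d}{q^2(q^2+1)} & \dfrac{d}{(q-1)(q^2+1)} & \dfrac{(q+1)d^2}{q^2+1}\\
Sz(q),\text{ series }- & \dfrac{-d}{q^2(q-1)} & \dfrac{-d}{(q-1)(q^2+1)} & \dfrac{d^2}{q-1}
\end{array}
\]
In particular, if $Y$ is pure and $F(Y)=V_1\oplus\cdots\oplus V_n$ with each $V_i$ simple, then
\begin{equation}\label{eq:square}
w(Y)=\sum_iw(V_i)+\sum_{i<k}2\sqrt{w(V_i)w(V_k)}.
\end{equation}

\begin{prop}\label{prop:small}
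There is a mixed object $Y$ for which $F(Y)$ is a non-trivial simple object of the smallest dimension. That is, $F(Y)\cong X^{-}_\alpha$ if $G=PSL(2,q)$ with $q$ even, and $F(Y)\cong W_i$ otherwise.
\end{prop}
\begin{proof}
Let $E=0$ if $G=PSL(2,q)$ with $q$ even, and let $E=w(W_1)+w(W_2)$ otherwise. As $w(\St)=0$, Proposition~\ref{prop:weights}(b) gives
\begin{equation}\label{eq:slack}
\sum_{\one\neq Y\in\Yy}w(Y)=\sum_{V\text{ generic}}w(V)+E.
\end{equation}
Expand the weight of each pure $Y$ on the left using \eqref{eq:square}. All terms are non-negative. By Lemma~\ref{lem:cover}, the term $w(V)$ appears at least once for each generic $V$. Cancel one such term for each generic $V$. The remaining terms add up to $E$.

If $E=0$ then there can be no cross terms. So $F(Y)$ is simple for every pure mixed $Y$, and Lemma~\ref{lem:cover} gives the result.

Suppose now that $E>0$. For $PSL(2,q)$ we have $q\geq5$ odd and $NE=q\pm1$. For $Sz(q)$ we have $NE=q(q-1)$. We go through the positive terms which could remain.
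\begin{itemize}
\item \emph{The weight of an object $Y$ which is not pure.} Here $Y$ is $0$-singular, so $F(Y)$ is not a multiple of $\St$. Thus $F(Y)$ contains either $\St$ and some other simple object, or objects from both series. This gives $d_Y\geq(3q-1)/2$ for $PSL(2,q)$, and $d_Y\geq q^2$ for $Sz(q)$. By Proposition~\ref{prop:weights}(a) we get $Nw(Y)\geq d_Y>NE$.
\item \emph{A further term $w(V)$ with $V$ generic.} We have $Nw(V)\geq2(q-1)$ for $PSL(2,q)$, and $Nw(V)\geq(q-1)m_3^2$ for $Sz(q)$. In both cases $w(V)>E$.
\item \emph{A cross term.} As $w(W_i)=E/2$, a cross term involving a generic object exceeds $E$. A cross term between two objects $W_i$ equals $E$, and comes with two further terms equal to $E/2$.
\end{itemize}
None of these can occur. So the remaining positive terms are of the form $w(W_i)$, and there is at least one of them. As there are no cross terms, it comes from a mixed object with $F(Y)\cong W_i$.
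\end{proof}

We are now able to finish the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Theorem~\ref{thm:primepower} that $q$ is a prime power. Let $Y$ be as in Proposition~\ref{prop:small}. We claim that $d_Y^2<N/M_j$ for all $j$.
\begin{itemize}
\item For $PSL(2,q)$ with $q$ even, $d_Y^2=(q-1)^2$ and $N/M_j\geq q(q-1)$.
\item For $PSL(2,q)$ with $q\geq5$ odd, $d_Y^2\leq(q+1)^2/4$ and $N/M_j\geq q(q-1)/2$.
\item For $Sz(q)$, $d_Y^2=q(q-1)^2/2$ and $N/M_j\geq(q-1)(q^2+1)$.
\end{itemize}
This proves the claim. An object of $\Xx_j$ has dimension at least $N/M_j$, so every simple summand of $Y\otimes Y$ is mixed. By Proposition~\ref{prop:weights}(c) the twist is trivial on both $Y$ and $Y\otimes Y$. The balancing equation then shows that the double braiding on $Y\otimes Y$ is the identity.

It follows that the fusion subcategory $\mathcal{A}$ of $\Zz(\Cc)$ generated by $Y$ is symmetric. So $\mathcal{A}$ is contained in its centraliser $\mathcal{A}'$, and M\"uger's formula $\dim(\mathcal{A})\dim(\mathcal{A}')=N^2$ gives $\dim(\mathcal{A})\leq N$. On the other hand $G$ is simple, so $F(Y)$ generates $\Cc$, and $F:\mathcal{A}\to\Cc$ is surjective. A surjective tensor functor cannot increase dimension, and is an equivalence when the dimensions agree \cite[Section 6.3]{EGNO}. Hence $\Cc\simeq\mathcal{A}$.

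By Deligne's theorem \cite[Section 9.9]{EGNO}, $\Cc$ is monoidally equivalent to $\Rep(H)$ for a finite group $H$. The fusion rules show that $H$ is simple of order $|G|$. The only pairs of non-isomorphic finite simple groups of equal order are $A_8$ and $PSL(3,4)$, and $\Omega(2n+1,q')$ and $PSp(2n,q')$ with $n\geq3$ and $q'$ odd \cite{KLST}. Thus $H\cong G$.
\end{proof}

\section{Products and Central Extensions}\label{sec:ext}

In this section we prove Theorem~\ref{thm:so4}. We first deal with direct products. Twisted Deligne products are studied in general in \cite{ENO26}. We include a direct proof of the statement we need.

\begin{lem}\label{lem:product}
Let $\Dd_1$ and $\Dd_2$ be fusion subcategories of a fusion category $\Dd$, such that multiplication gives an isomorphism of fusion rings $K(\Dd_1)\otimes K(\Dd_2)\cong K(\Dd)$. If $\Dd_1$ and $\Dd_2$ have trivial universal grading groups, then $\Dd\simeq\Dd_1\boxtimes\Dd_2$.
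\end{lem}
\begin{proof}
We start with an observation. Let $\gamma$ be a tensor auto-equivalence of $\Dd_1$ whose underlying functor is the identity. Let $M\neq0$ be a finite dimensional vector space, and let $R_X:M\otimes X\to M\otimes\gamma(X)$ be natural isomorphisms which are compatible with tensor products in $X$. For simple $X$ we regard $R_X$ as an element of $GL(M)$. If $X''$ is a simple summand of $X\otimes X'$, then compatibility says that $R_{X'}R_X\otimes\tau=R_{X''}\otimes\id$ on $M\otimes\Hom(X'',X\otimes X')$, where $\tau$ comes from the tensor structure of $\gamma$. So the images of the $R_X^{-1}$ in $PGL(M)$ define a grading of $\Dd_1$, which must be trivial. Hence the $R_X$ are scalars, and they give a monoidal isomorphism $\id\cong\gamma$. If $\gamma=\id$, then these scalars define a grading themselves, and so all equal $1$.

Let $Y\in\Dd_2$ be simple. The functors $X\mapsto Y\otimes X$ and $X\mapsto X\otimes Y$ are equivalences from $\Dd_1$ onto the same full subcategory of $\Dd$, and they agree on isomorphism classes. So there is an auto-equivalence $\gamma_Y$ as above, with isomorphisms $Y\otimes X\cong\gamma_Y(X)\otimes Y$ compatible with tensor products in $X$. If $Y''$ is a simple summand of $Y\otimes Y'$, then our observation with $M=\Hom(Y'',Y\otimes Y')$ shows that $\gamma_Y\gamma_{Y'}\cong\gamma_{Y''}$. Thus the classes of the $\gamma_Y$ define a grading of $\Dd_2$, and we may take $\gamma_Y=\id$ for all $Y$. By the last part of the observation, the isomorphisms $Y\otimes X\cong X\otimes Y$ are then compatible with tensor products in $Y$ as well. They make $\otimes:\Dd_1\boxtimes\Dd_2\to\Dd$ into a tensor functor, which is bijective on simple objects.
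\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:so4}]
Write $G_i=PSL(2,q_i)$ and $\bar G=G_1\times\cdots\times G_n$. A category $\Cc$ with the fusion rules of $\Rep(G)$ is graded by the elementary abelian $2$-group $A$, and its trivial component has the fusion rules of $\Rep(\bar G)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:product} we may identify this component with $\Rep(\bar G)$. The identification may permute the classes of each $G_i$. However it fixes the unique class of involutions, which is determined by its formal codegree.

By \cite[Theorem 1.3]{ENO10}, an $A$-graded extension of $\Rep(\bar G)$ is determined by three pieces of data. The first is a homomorphism $\rho$ from $A$ to the Brauer--Picard group. The second lies in a torsor over $H^2(A,I)$, where $I$ is the group of invertible objects of $\Zz(\Rep(\bar G))$. The third lies in a torsor over $H^3(A,\mathbb{C}^\times)$, which acts by twisting the associator. As $\bar G$ is perfect with trivial centre, $I$ is trivial. So it suffices to show that $\Cc$ and $\Rep(G)$ give the same $\rho$.

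Since $\bar G$ has no non-trivial abelian normal subgroup, its Brauer--Picard group is $H^2(\bar G,\mathbb{C}^\times)\rtimes\operatorname{Out}(\bar G)$ \cite{NR}. The pair $(\mu,\beta)$ corresponds to the category of projective representations with cocycle $\mu$, with the right action twisted by $\beta$. As a left module, its complexified Grothendieck group is the direct sum of the evaluation characters at the $\mu$-regular classes.

Let $\rho(a)=(\mu,\beta)$ for $\Cc$, and let $(\mu',1)$ be the corresponding pair for $\Rep(G)$. As the fusion rules agree, $\mu$ and $\mu'$ have the same regular classes. For odd $q$, an element of $SL(2,q)$ is conjugate to its negative exactly when it maps to an involution. So all elements of $G_i$ other than involutions are $\mu'$-regular, and hence $\mu$-regular.

As $K(\Cc)$ is commutative, $\beta$ fixes every $\mu$-regular class. It therefore preserves each $G_i$, and each conjugacy class of $G_i$. Such an automorphism of a simple group is inner \cite[Theorem C]{FS}, so $\beta=1$. It follows that $\mu^2=1$. Now $H^2(\bar G,\mathbb{C}^\times)=\prod_iH^2(G_i,\mathbb{C}^\times)$. Each factor has at most one element of order two, and for that element the involutions of $G_i$ are not regular. Thus $\mu$ is determined by its regular classes, and $\mu=\mu'$.
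\end{proof}

\end{document}
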